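\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{examp}{Example}
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\SL}{\overline{\operatorname{sl}}}

\title[Slice-Bennequin sharpness and braids]{Sharpness of the slice-Bennequin inequality is a problem about braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasipositive links, slice-Bennequin inequality, transverse links, squeezed knots}
\subjclass[2020]{57K10, 57K33, 20F36}

\begin{document}
\begin{abstract}
It is an open problem whether every knot with sharp slice-Bennequin inequality is quasipositive. We prove that this problem about knot types is equivalent to its seemingly stronger version for individual transverse links, and also to a cancellation law in the braid groups. The main step is to turn any braid into a link type that remembers whether the braid is quasipositive. As applications, a positive answer would prove a conjecture of Cornwell, Ng and Sivek on Lagrangian slice knots and answer a question of Orevkov on minimal braids. We do not settle the problem itself.
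\end{abstract}
\maketitle

\section*{Introduction}
Quasipositive links are the links cut out of the unit sphere of $\mathbb{C}^2$ by complex curves \cite{Ru83a,BO01}. A basic question about them is whether they can be recognized from their slice genus and their self-linking number alone.

We work with the definition in terms of braids. A \emph{band} is a conjugate of $\sigma_1$ in the braid group $B_n$. A braid is \emph{quasipositive} if it is a product of bands, and a link is quasipositive if it is the closure $\widehat\beta$ of such a braid $\beta$. We regard $B_n$ as a subgroup of $B_{n+r}$ by adding trivial strands on the right. For $\beta\in B_n$ with exponent sum $e(\beta)$, put $\slk(\beta)=e(\beta)-n$. Let $\SL(L)$ be the maximum of $\slk$ over all braids with closure $L$.

Links are oriented. A \emph{slice surface} is a smooth, compact, oriented, properly embedded surface in $B^4$ without closed components, and $\chi_4(L)$ is the largest Euler characteristic of a slice surface for $L$. Rudolph's slice-Bennequin inequality \cite{Ru93} reads
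\[
\slk(\beta)\leq-\chi_4(\widehat\beta).
\]
We call $\beta$ \emph{sharp} if equality holds. Quasipositive braids are sharp.

\subsection*{Main results}
The analogous question for Seifert surfaces is now answered. Feller, Lewark and Lobb showed that equality in Bennequin's inequality implies strong quasipositivity for knots whose genus is realized by a canonical surface \cite[Corollary~E]{FLL23}. Iida and Suzuki recently removed that hypothesis \cite{IS26}. Their proof is allowed to change the transverse representative, so its conclusion concerns the link type only.

The four-dimensional question remains open \cite[Question~7.3]{EV15}, \cite[Problem~1.70]{K3}: \emph{is every knot with $\SL=2g_4-1$ quasipositive?} Breen and Zupan answer it for knots bounding star-shaped ribbon disks \cite{BZ26}. For slice knots they state two conjectures, one for knot types and a stronger one for each transverse representative. Our first main result removes the difference between the two.

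\begin{theoremA}\label{thm:A}
For every non-trivial $\beta\in B_n$ there is a band $c\in B_{n+1}$ such that the closure $L$ of $\beta c$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $L$ arises by fusing a split unknot to $\widehat\beta$. In particular, $L$ is concordant to $\widehat\beta$.
\item Up to conjugation, $\beta c$ is the only braid on at most $n+1$ strands with closure $L$.
\item The link $L$ is quasipositive if and only if the braid $\beta$ is.
\end{enumerate}
\end{theoremA}

Note that $\slk(\beta c)=\slk(\beta)$. Closed braids with the uniqueness property (ii) were found by Malyutin and Netsvetaev among braids with much twisting about the axis \cite{MN04}; see also \cite{It11}. Adding full twists changes the concordance class and eventually makes every braid quasipositive. The point of Theorem~\ref{thm:A} is to obtain (ii) together with (i) and (iii).

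For our second main result, fix a \emph{slice-torus invariant} $y$. This is a real-valued concordance homomorphism with $y\leq g_4$, and with equality on positive torus knots. Following \cite{FLL22}, a knot is \emph{squeezed} if it is a slice of a connected cobordism of minimal genus between a negative and a positive torus knot.

\begin{theoremA}\label{thm:B}
The following statements are equivalent.
\begin{enumerate}
\item Every knot $K$ with $\SL(K)=2g_4(K)-1$ is quasipositive.
\item Every link $L$ with $\SL(L)=-\chi_4(L)$ is quasipositive.
\item Every sharp braid is quasipositive.
\item Every squeezed knot $K$ with $\SL(K)=2y(K)-1$ is quasipositive.
\item A braid $\beta\in B_n$ is quasipositive whenever
\[
\beta\,c_1\cdots c_r=b_1\cdots b_k\quad\text{in }B_{n+r}
\]
for bands $c_i,b_j$ whose transpositions generate a group all of whose orbits meet $\{1,\ldots,n\}$.
\end{enumerate}
\end{theoremA}

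Statement (3) is the transverse version of the problem. By Bennequin's braiding theorem \cite{Be83}, the transverse Markov theorem \cite{OS03,Wr02} and fact (O) below, it says that every transverse link with $\slk=-\chi_4$ is transversely isotopic to the closure of a quasipositive braid. Statement (5) involves no four-dimensional topology. Its case $r=1$, $c_1=\sigma_n$ is a theorem of Orevkov \cite{Or00}.

\begin{rmk}
These results fall short of solving the problem: we do not decide whether the five statements are true. They show that a proof may change the transverse representative, as in \cite{IS26}, at no loss. They also show that a single sharp braid that is not quasipositive would yield a counterexample among knot types.
\end{rmk}

\subsection*{Applications of Theorems~\ref{thm:A} and~\ref{thm:B}}
Cornwell, Ng and Sivek conjectured that a smoothly slice knot with maximal Thurston--Bennequin number $-1$ is Lagrangian slice \cite{CNS16}. Breen and Zupan list four conjectures of this kind and observe that the transverse one implies the others \cite[Conjectures~1.1--1.4]{BZ26}. In fact, their conjecture on quasipositivity of knot types already implies all four.

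\begin{corollaryA}\label{cor:C}
Suppose that every smoothly slice knot with $\SL=-1$ is quasipositive. Then every braid with $\slk=-1$ whose closure is a smoothly slice knot is quasipositive. Moreover, every smoothly slice Legendrian knot with $\mathrm{tb}=-1$ is Lagrangian slice. The same holds with `ribbon' in place of `smoothly slice' throughout.
\end{corollaryA}

Orevkov asked whether all braids of minimal index representing a quasipositive link are quasipositive \cite{Or00}. Hayden proved that at least one is \cite{Ha18}.

\begin{corollaryA}\label{cor:D}
If every knot with $\SL=2g_4-1$ is quasipositive, then Orevkov's question has a positive answer for all links.
\end{corollaryA}

\begin{examp}
Statement (4) supplies small test cases. The closure of $\sigma_1^{-4}\sigma_2\sigma_1^3\sigma_2^2$ is $10_{141}$ up to mirroring. It has $\SL=-1$ and vanishing Rasmussen invariant; compare \cite{BP10}. Its determinant is $21$, so it is not slice and hence not quasipositive. If this knot is squeezed, which we do not know, then all statements of Theorem~\ref{thm:B} are false.
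\end{examp}

\subsection*{Approach to proofs}
We find the band $c$ of Theorem~\ref{thm:A} among the conjugates of a fixed band. A conjugate can fail in two ways: $\beta c$ may be quasipositive although $\beta$ is not, or $\beta c$ may admit one of the moves of Birman and Menasco's Markov theorem without stabilization. Either failure makes a certain finite system of equations solvable in the braid group modulo its center.

Suppose that all conjugates failed. By Andr\'e and Fruchter's generalization of a theorem of Merzlyakov, one of the two systems would then be solvable with a free letter as the conjugating element. Normal forms in free products exclude this. The argument does not exhibit $c$ explicitly.

We use three known facts about quasipositivity.
\begin{enumerate}
\item[(O)] A braid $\beta\in B_n$ is quasipositive if and only if $\beta\sigma_n\in B_{n+1}$ is \cite{Or00}.
\item[(H)] Every quasipositive link is the closure of a quasipositive braid of minimal index \cite{Ha18}.
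\item[(C)] If a connected sum of two knots is quasipositive, then so are both summands \cite{Or20}.
\end{enumerate}
By (O), a braid in $B_n$ that is quasipositive in $B_{n+1}$ is quasipositive in $B_n$.

\subsection*{Outline of the paper}
Section~\ref{sec:rigid} gives an algebraic criterion for property (ii). Section~\ref{sec:generic} proves Theorem~\ref{thm:A} and the implication from knots to braids. Section~\ref{sec:relations} translates sharpness into relations between bands. The proofs of Theorem~\ref{thm:B} and of the corollaries are completed in Section~\ref{sec:applications}.

\section{Braids determined by their closure}\label{sec:rigid}
Let $n\geq3$, and let $\Delta^2$ be the positive full twist, which generates the center of $B_n$. Put
\[
P_1=\langle\sigma_1,\ldots,\sigma_{n-2}\rangle,\qquad P_2=\langle\sigma_2,\ldots,\sigma_{n-1}\rangle.
\]
Call a braid \emph{$\ell$--short} if it is conjugate to $\Delta^{2j}u_1v_1\cdots u_\ell v_\ell$ for some $j\in\Z$, $u_i\in P_1$ and $v_i\in P_2$. Central braids are $\ell$--short for every $\ell$.

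\begin{proposition}\label{prop:rigid}
For each $n\geq3$ there is an integer $\ell(n)\geq1$ with the following property. If $\beta\in B_n$ is not $\ell(n)$--short, then every braid on at most $n$ strands with closure $\widehat\beta$ has $n$ strands and is conjugate to $\beta$.
\end{proposition}

We deduce this from the Markov theorem without stabilization, following the idea of \cite{MN04,It11}. A \emph{block-strand diagram} of index $n$ is a closed $n$--braid with finitely many boxes, each containing fewer than $n$ strands. It \emph{carries} the closed braids obtained by filling the boxes with braids. A \emph{template} is a pair of such diagrams with corresponding boxes. It defines a move between the closed braids that the two diagrams carry. Closed braids are considered up to braid isotopy, that is, up to conjugation.

\begin{theorem}[Birman--Menasco \cite{BM06}]\label{thm:MTWS}
For each $n$ there is a finite set of templates, including those for destabilizations, exchange moves and admissible flypes, with the following property. Let $X_+$ be a closed $n$--braid, and let $X_-$ be a closed braid of minimal index representing the same link. Then some closed braid $X$ is obtained from $X_+$ by moves from this set, and from $X_-$ by exchange moves.
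\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
The braids carried by a block-strand diagram of index $n$ are conjugate to words $w_0p_1w_1\cdots p_sw_s$. Here the $w_i$ are fixed braids, and the $p_i$ lie in $P_1$ because every box has fewer than $n$ strands. Each standard generator lies in $P_1$ or $P_2$. So all these braids are $\ell$--short for some $\ell$ that depends only on the diagram. Choose $\ell(n)$ large enough for the finitely many diagrams of index $n$ that occur in Theorem~\ref{thm:MTWS}.

Suppose that $\beta$ is not $\ell(n)$--short. Let $X_+$ be its closed braid, and let $X_-$ be any closed braid of minimal index for the same link. No move applies to $X_+$, so $X=X_+$. Nor is $X_+$ the result of an exchange move, since it would then be carried by a diagram of an exchange template. Hence $X_-=X_+$. Thus $n$ is the braid index, and all braids of that index representing the link are conjugate to $\beta$.
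\end{proof}

\section{Generic bands}\label{sec:generic}
Theorem~\ref{thm:A} rests on the following proposition.

\begin{proposition}\label{prop:generic}
Let $n\geq3$ and $\ell\geq1$. Let $\beta\in B_n$ be non-central, and let $\theta\in S_n$ be a transposition. Then there is a band $c$ with permutation $\theta$ such that
\begin{enumerate}[label=(\alph*)]
\item $\beta c$ is not $\ell$--short, and
\item $\beta c$ is quasipositive only if $\beta$ is.
\end{enumerate}
\end{proposition}

The input from group theory is the following special case of the theorem of Andr\'e and Fruchter that the inclusion $G\to G*\Z$ is $\exists\forall\exists$--elementary. For free groups, the principle goes back to Merzlyakov \cite{Me66}.

\begin{theorem}[Andr\'e--Fruchter \cite{AF22}]\label{thm:AF}
Let $G$ be an acylindrically hyperbolic group without non-trivial finite normal subgroups. Let $\Phi(x,\mathbf{z})$ be a finite disjunction of finite systems of equations with coefficients in $G$. If the sentence $\forall x\,\exists\mathbf{z}\;\Phi(x,\mathbf{z})$ holds in $G$, then it holds in $G*\Z$.
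\end{theorem}

\begin{lemma}\label{lem:G}
For $n\geq3$, the group $G=B_n/\langle\Delta^2\rangle$ satisfies the hypotheses of Theorem~\ref{thm:AF}.
\end{lemma}
\begin{proof}
The group $G$ has finite index in the mapping class group of the sphere with $n+1\geq4$ punctures, so it is acylindrically hyperbolic \cite[Section~8]{Os16}.

Let $g\in B_n$ represent an element of a finite normal subgroup $N$ of $G$. For each $i$, some power $\sigma_i^p$ with $p>0$ acts trivially on $N$ by conjugation. So $g\sigma_i^pg^{-1}=\sigma_i^p\Delta^{2j}$ for some $j$, and comparing exponent sums gives $j=0$. A mapping class that commutes with a non-trivial power of a half twist preserves its arc, and so commutes with the half twist. Hence $g$ is central, and $N$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
We use the same symbol for a braid and its class in $G$. Fix a band $c_0$ with permutation $\theta$, and let $m=n!$. For $x\in B_n$ the braid $x^m$ is pure, so
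\[
c(x)=x^mc_0x^{-m}
\]
is a band with permutation $\theta$. Suppose that no $c(x)$ satisfies both (a) and (b).

Let $\tau_1$ and $\tau_2$ be the full twists on the first and on the last $n-1$ strands. The twist $\tau_i$ commutes with $P_i$ and is non-trivial in $G$. If (a) fails for $c(x)$, then the following system in the unknowns $h,u_i,v_i$ is solvable in $G$:
\begin{equation}\label{eq:short}
\beta x^mc_0x^{-m}=h\,u_1v_1\cdots u_\ell v_\ell\,h^{-1},\qquad [u_i,\tau_1]=[v_i,\tau_2]=1\quad(1\leq i\leq\ell).
\end{equation}
Put $k=e(\beta)+1$. If (a) holds and (b) fails, then $\beta$ is not quasipositive, and $\beta c(x)$ is a non-trivial product of bands. The number of bands is $k$, so $k\geq1$ and the following equation in the unknowns $z_j$ is solvable in $G$:
\begin{equation}\label{eq:qp}
\beta x^mc_0x^{-m}=\prod_{j=1}^kz_j\sigma_1z_j^{-1}.
\end{equation}

If $\beta$ is not quasipositive and $k\geq1$, let $\Phi$ be the disjunction of \eqref{eq:short} and \eqref{eq:qp}. Otherwise let $\Phi$ be \eqref{eq:short} alone. In either case $\Phi$ is solvable in $G$ for every $x\in G$. By Theorem~\ref{thm:AF} and Lemma~\ref{lem:G}, it is solvable in $G*\langle t\rangle$ for $x=t$.

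\textbf{Case 1.} Suppose that \eqref{eq:short} has a solution for $x=t$. In a free product, the centralizer of a non-trivial element of a factor lies in that factor. So all $u_i$ and $v_i$ lie in $G$, and $\beta t^mc_0t^{-m}$ is conjugate into $G$. But $\beta$ and $c_0$ are non-trivial in $G$, so this word is cyclically reduced of length four. This is a contradiction.

\textbf{Case 2.} Suppose that $\beta$ is not quasipositive and that \eqref{eq:qp} has a solution for $x=t$. Let $\nu\colon G*\langle t\rangle\to\Z$ be the exponent sum of $t$. Its kernel is the free product of the groups $t^iGt^{-i}$ for $i\in\Z$. Let $\rho_i\colon\ker\nu\to G$ be the homomorphism that sends $t^igt^{-i}$ to $g$ and kills the other factors.

Write $z_j=z_j't^{\nu(z_j)}$ with $z_j'\in\ker\nu$. Then $\rho_i(z_j\sigma_1z_j^{-1})$ is a conjugate of $\sigma_1$ if $\nu(z_j)=i$, and is trivial otherwise. Under $\rho_m$, the left side of \eqref{eq:qp} maps to $c_0\neq1$. So $\nu(z_j)=m\neq0$ for at least one $j$. Under $\rho_0$, the left side maps to $\beta$. So in $G$, the element $\beta$ is a product of $k_0\leq k-1=e(\beta)$ conjugates of $\sigma_1$. In $B_n$ this means
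\[
\beta=\Delta^{2p}\,b_1\cdots b_{k_0}
\]
for some bands $b_i$ and some $p\in\Z$. Exponent sums give $n(n-1)p=e(\beta)-k_0\geq0$. Since $\Delta^2$ is a positive braid, $\beta$ is quasipositive. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $\beta$ is non-trivial, we have $n+1\geq3$. In $B_{n+1}$ the braid $\beta$ is not central, because its last strand does not link the others. Apply Proposition~\ref{prop:generic} in $B_{n+1}$ with $\theta=(n\;\;n{+}1)$ and $\ell=\ell(n+1)$.

Multiplication by $c$ is an oriented saddle move that joins the split unknot formed by the last strand to $\widehat\beta$. This proves (i). Proposition~\ref{prop:rigid} gives (ii).

If $\beta$ is quasipositive, then so is $L$. Conversely, if $L$ is quasipositive, then $\beta c$ is quasipositive by (H) and (ii). By (b), $\beta$ is then quasipositive in $B_{n+1}$, and hence in $B_n$ by (O).
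\end{proof}

Repeating the construction leads from links to knots.

\begin{proposition}\label{prop:knots}
If some sharp braid is not quasipositive, then some knot with $\SL=2g_4-1$ is not quasipositive.
\end{proposition}
\begin{proof}
Adding a trivial strand lowers $\slk$ by one and adds a disk to a slice surface. Multiplying by a band raises $\slk$ by one and adds a saddle. By the slice-Bennequin inequality, both operations preserve sharpness.

Let $\beta\in B_n$ be sharp and not quasipositive, and let $\beta_0$ be its image in $B_{n+1}$. Then $\beta_0$ is sharp, non-central and not quasipositive, and its closure has at least two components.

Suppose that $\beta_i$ has these four properties. Choose a transposition that joins two cycles of its permutation. Let $\beta_{i+1}=\beta_ic$ be given by Proposition~\ref{prop:generic} for this transposition and $\ell=\ell(n+1)$. Then $\beta_{i+1}$ is sharp and not quasipositive. It is not $\ell(n+1)$--short, so it is non-central. Its closure has one component fewer.

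After finitely many steps, and at least one, we reach a braid $\gamma$ whose closure is a knot $K$. Sharpness of $\gamma$ gives $\SL(K)=2g_4(K)-1$. By Proposition~\ref{prop:rigid}, every braid of minimal index for $K$ is conjugate to $\gamma$. So $K$ is not quasipositive by (H).
\end{proof}

\section{Slice surfaces and relations between bands}\label{sec:relations}
We now characterize sharp braids algebraically. The argument combines Rudolph's braiding of ribbon surfaces with the stabilization theorems for transverse links, applied to mirror images.

\begin{definition}
Let $\alpha\in B_s$, and let $\Lambda$ be a sublink of $\widehat\alpha$. The \emph{strands of $\Lambda$} are the elements of $\{1,\ldots,s\}$ in the corresponding cycles of the permutation of $\alpha$. A \emph{relation} for $(\alpha,\Lambda)$ is an equation
\[
\alpha\,c_1\cdots c_q=b_1\cdots b_k\quad\text{in }B_{s+r},
\]
where the $c_i$ and $b_j$ are bands, and every orbit of the group generated by their transpositions contains a strand of $\Lambda$. Its \emph{weight} is $\slk(\alpha)+2(q-r)$. It is \emph{balanced} if $q=r$. A relation for $\alpha$ means a relation for $(\alpha,\widehat\alpha)$.
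\end{definition}

Statement (5) of Theorem~\ref{thm:B} says that a braid with a balanced relation is quasipositive. An \emph{iterated positive stabilization} of a braid is the result of a sequence of conjugations and moves $\alpha\mapsto\alpha\sigma_s$, where $\alpha\in B_s$.

\begin{proposition}\label{prop:balanced}
A braid is sharp if and only if one of its iterated positive stabilizations has a balanced relation.
\end{proposition}

\begin{lemma}\label{lem:surface}
If $\alpha$ has a relation of weight $w$, then $\widehat\alpha$ has a slice surface of Euler characteristic $-w$.
\end{lemma}
\begin{proof}
The word $b_1\cdots b_kc_q^{-1}\cdots c_1^{-1}$ defines a braided surface \cite{Ru83b} with $s+r$ disks and $k+q$ saddles. Its components correspond to the orbits in the definition. Its boundary is the split union of $\widehat\alpha$ and $r$ unknots. Cap off these unknots with disks. No closed component arises, because each orbit meets $\{1,\ldots,s\}$. As $k=e(\alpha)+q$, the Euler characteristic is
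\[
s+2r-k-q=-\slk(\alpha)-2(q-r).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moves}
Suppose that $(\alpha,\Lambda)$ has a relation of weight $w$. Then so does any pair obtained from it by a conjugation, a positive or negative stabilization, or a negative destabilization.
\end{lemma}
\begin{proof}
Abbreviate the relation to $\alpha C=B$. For a conjugation, conjugate the whole relation.

For a stabilization of $\alpha\in B_s$, add a trivial strand on the far right. Move it to position $s+1$ by conjugating with a braid on the last $r+1$ strands, which commutes with $\alpha$. This gives an equation $\alpha C'=B'$ in $B_{s+1+r}$ in which all transpositions fix $s+1$. Then
\[
(\alpha\sigma_s)(\sigma_s^{-1}C'\sigma_s)=B'\sigma_s
\qquad\text{and}\qquad
(\alpha\sigma_s^{-1})(\sigma_sC')=B'.
\]
In both equations $s+1$ joins the orbit of $s$, so both are relations. In the first, $\slk$ and $q-r$ are unchanged. In the second, $\slk$ drops by two and $q-r$ rises by one.

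For a negative destabilization, let $\alpha=\gamma\sigma_{s-1}^{-1}$ with $\gamma\in B_{s-1}$. Then
\[
\gamma\,(\sigma_{s-1}^{-1}C\sigma_{s-1})=B\sigma_{s-1}\quad\text{in }B_{(s-1)+(r+1)}.
\]
The new orbits are unions of old ones, and $s-1$ and $s$ lie in the same new orbit. They also belong to the same component of $\widehat\alpha$. So each new orbit contains a strand of $\Lambda$ in $\{1,\ldots,s-1\}$. Here $\slk$ rises by two and $q-r$ drops by one.
\end{proof}

The lemma does not cover positive destabilizations. The next proof avoids them.

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
Positive stabilization changes neither $\slk$ nor the closure. So the `if' direction follows from Lemma~\ref{lem:surface}.

Conversely, let $\beta\in B_n$ be sharp with closure $L$. Let $F$ be a slice surface for $L$ with $\chi(F)=-\slk(\beta)$. Arrange that the radial function on $F$ is Morse and that its $m$ local maxima occur last. Removing disks around them leaves a ribbon surface $F'$ for the split union of $L$ and an $m$--component unlink. We have $\chi(F')=\chi(F)-m$, and each component of $F'$ meets $L$.

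Every oriented ribbon surface is isotopic to a braided surface \cite{Ru83b}. So $F'$ is given by a word $\alpha\in B_s$ consisting of $k_0$ bands and $q_0$ inverses of bands, with $\chi(F')=s-k_0-q_0$. Move the inverses to the right end of the word, conjugating the bands they pass. This does not change the subgroup generated by the letters. We obtain a relation for $(\alpha,L)$ with $r=0$, whose weight is
\[
(k_0-q_0-s)+2q_0=-\chi(F')=\slk(\beta)+m.
\]

The mirror images of $\alpha$ and of $\beta\in B_{n+m}$ close to transverse links of the same smooth type. Positively stabilizing a braid stabilizes the corresponding component of its mirror image in the transverse sense. By Fuchs and Tabachnikov \cite{FT97}, the two transverse links become transversely isotopic after suitable stabilizations of their components. By the transverse Markov theorem \cite{OS03,Wr02}, their braids are then related by conjugations and by positive stabilizations and destabilizations. Both theorems respect a labelling of the components.

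Now mirror back. We find an iterated positive stabilization of $\alpha$ that is related, by conjugations and by \emph{negative} stabilizations and destabilizations, to a split braid
\[
\delta=\beta^+u\in B_{n^++m+p}.
\]
Here $\beta^+\in B_{n^+}$ is an iterated positive stabilization of $\beta$ and represents the sublink $L$. The factor $u$ is a product of $p$ standard generators on the last $m+p$ strands and represents the unlink.

By Lemma~\ref{lem:moves}, the pair $(\delta,L)$ has a relation
\[
\beta^+u\,c_1\cdots c_q=b_1\cdots b_k\quad\text{in }B_{n^++m+p+r}
\]
of weight $\slk(\beta)+m$. Since $\slk(\delta)=\slk(\beta)-m$, it follows that $q-r=m$. Read the same equation as a relation for $\beta^+$, counting the letters of $u$ among the bands on the left. There are $p+q$ such bands and $m+p+r=p+q$ new strands. Every orbit contains a strand of $L$. So this is a balanced relation for $\beta^+$.
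\end{proof}

\section{Applications}\label{sec:applications}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) follow from the definitions, and (1) $\Rightarrow$ (3) is Proposition~\ref{prop:knots}.

(3) $\Rightarrow$ (5). A braid with a balanced relation is sharp by Proposition~\ref{prop:balanced}.

(5) $\Rightarrow$ (3). By Proposition~\ref{prop:balanced} and (5), a sharp braid has a quasipositive iterated positive stabilization. It is therefore quasipositive by (O).

For the remaining two implications, let $K$ be a slice of a connected cobordism of minimal genus from a negative torus knot $T^-$ to a positive torus knot $T^+$. That genus is
\[
g_4(T^-)+g_4(T^+)=y(T^+)-y(T^-).
\]
The two halves of the cobordism have genus at least $y(K)-y(T^-)$ and $y(T^+)-y(K)$, respectively. So both bounds are attained. In particular,
\begin{equation}\label{eq:squeezed}
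\text{the half from $T^-$ to $K$ has genus }y(K)+g_4(T^-).
\end{equation}

(1) $\Rightarrow$ (4). Let $K$ be squeezed with $\SL(K)=2y(K)-1$. Let $T$ be the positive torus knot that is the concordance inverse of $T^-$. By \eqref{eq:squeezed} we have $g_4(K\#T)\leq y(K)+g_4(T)$. Taking a connected sum of braids gives
\[
\SL(K\#T)\geq\SL(K)+\SL(T)+1=2y(K)+2g_4(T)-1\geq2g_4(K\#T)-1.
\]
The slice-Bennequin inequality forces equality. So $K\#T$ is quasipositive by (1), and $K$ is quasipositive by (C).

(4) $\Rightarrow$ (1). Let the knot $K$ be the closure of a sharp braid $\beta\in B_n$, where we may assume $n\geq2$. For large $j$, the braid $\beta^{-1}\Delta^{2j}\sigma_1\cdots\sigma_{n-1}$ is a positive word, say of length $k$. This gives a cobordism of genus $k/2$ from $K$ to the torus knot $T^+=T(n,nj+1)$, and
\[
g_4(T^+)=\tfrac12(\slk(\beta)+k+1)=g_4(K)+k/2.
\]
Precede it by a cobordism of genus $1+g_4(K)$ from the negative trefoil through the unknot to $K$. The total genus is $1+g_4(T^+)$, which is minimal. So $K$ is squeezed, and $y(K)=g_4(K)$ by \eqref{eq:squeezed}. Now (4) applies.
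\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\beta$ be a braid with $\slk(\beta)=-1$ whose closure is a smoothly slice knot. We may assume that $\beta$ is non-trivial. The knot $L$ given by Theorem~\ref{thm:A} is smoothly slice by (i), and it is ribbon if $\widehat\beta$ is. Since $\slk(\beta c)=-1$, the slice-Bennequin inequality gives $\SL(L)=-1$. So $L$ is quasipositive by hypothesis, and $\beta$ is quasipositive by (iii).

The passage to Legendrian knots is as in \cite{BZ26}. A smoothly slice Legendrian knot with $\mathrm{tb}=-1$ has rotation number zero, by the slice-Bennequin inequality for its two orientations. Its transverse push-off therefore has $\slk=-1$ and is quasipositive by the first part. Mark and Tosun proved that a smoothly slice Legendrian knot with $\mathrm{tb}=-1$ and quasipositive transverse push-off is Lagrangian slice \cite[Corollary~2.10]{MT24}.
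\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By (H), a quasipositive link has a sharp braid of minimal index. All braids of minimal index for a given link have the same exponent sum \cite{DP13,LM14}. So they are all sharp, and the implication (1) $\Rightarrow$ (3) of Theorem~\ref{thm:B} applies.
\end{proof}

\end{document}
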